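\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\Ho}{\mathcal H_\omega}
\newcommand{\Hz}{\mathcal H_0}
\newcommand{\Rb}{\mathcal R^{1,\bar 1}}

\title{Geodesic stability via the Aubin--Yau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Darvas and Lu that a K\"ahler class contains a constant scalar curvature metric exactly when it is uniformly stable along geodesic rays with bounded Laplacian. The class and the automorphism group are arbitrary. The approximation of singular rays in the original proof is replaced by a deformation of a single smooth potential, estimated by the maximum principle and Jensen's inequality.
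\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the $C^{1,\bar 1}$ form of Donaldson's geodesic stability conjecture \cite{Do99}, established by Darvas and Lu \cite{DL20}.

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $G=\mathrm{Aut}_0(X)$. By work of Chen--Cheng \cite{CC21} and Berman--Darvas--Lu \cite{BDL20}, the class $[\omega]$ contains a constant scalar curvature K\"ahler (csck) metric if and only if the K-energy $\K$ is proper modulo $G$. When properness fails, a compactness argument yields a destabilizing geodesic ray, but the potentials of this ray are only known to have finite energy. The problem solved in \cite{DL20} is to find such a ray whose potentials have bounded Laplacian.

\paragraph{Geodesic stability.} Let $\Ho$ be the space of smooth K\"ahler potentials, with its $L^1$ Mabuchi metric $d_1$. Let $\Hz\subset\Ho$ be the zero set of the Monge--Amp\`ere energy $I$. The group $G$ acts on $\Hz$ and on its completion, and we abbreviate
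$$D(u):=d_{1,G}(G0,Gu)=\inf_{g\in G}d_1(0,g.u).$$
We write $\mathcal R^1$ for the finite energy geodesic rays $\{u_t\}_t$ with $u_0=0$ and $I(u_t)=0$ for all $t$. The subset $\Rb$ consists of those for which every $u_t$ has bounded Laplacian. The radial K-energy is $\K\{u_t\}=\lim_{t\to\infty}\K(u_t)/t$. A ray is \emph{$G$-calibrated} if $D(u_t)=d_1(0,u_t)$ for all $t$.

\begin{theorem}[{\cite[Theorem 1.8]{DL20}}]\label{thm:main}
For any compact K\"ahler manifold $(X,\omega)$, these three conditions are equivalent.\\
(i) The class $[\omega]$ contains a csck metric.\\
(ii) For some $\delta>0$, every $\{u_t\}_t\in\Rb$ satisfies $\K\{u_t\}\geq\delta\limsup_{t\to\infty}D(u_t)/t$.\\
(iii) $\K$ is $G$-invariant, and for some $\delta>0$ every $G$-calibrated $\{u_t\}_t\in\Rb$ satisfies $\K\{u_t\}\geq\delta\, d_1(0,u_1)$.
\end{theorem}

\paragraph{Regularization of a single potential.} The proof in \cite{DL20} starts from a singular destabilizing ray and approximates it twice. The first approximation, by bounded rays, uses the Ross--Witt Nystr\"om correspondence and a Ko\l odziej estimate relative to a singular potential. The second uses the smoothing properties of a parabolic Monge--Amp\`ere equation with weak initial data.

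We regularize before taking any limit, so that no singular ray appears. For $u\in\Ho$ put
$$N(u):=\min\{N\geq 0 \ :\ |u|\leq N \text{ and } \omega_u\leq e^N\omega\}.$$
The following statement, which involves only smooth potentials, replaces both approximations.

\begin{theorem}\label{thm:reg}
For each $\varepsilon>0$ there is $M=M(X,\omega,\varepsilon)$ with the following property. If $T\geq1$ and $u\in\Hz$ satisfies $d_1(0,u)\leq T$ and $\K(u)\leq T$, then some $w\in\Hz$ satisfies
$$d_1(u,w)\leq\varepsilon T,\qquad \K(w)\leq\K(u)+\varepsilon T,\qquad N(w)\leq MT.$$
\end{theorem}

Up to a constant, $w$ solves $\omega_w^n=e^{\beta(w-\tilde u)}\omega^n$, where $\tilde u$ is a smooth truncation of $u$. Jensen's inequality gives the first two estimates. The equation also bounds the Ricci curvature of $\omega_w$ from below, and this gives the third. What matters is that $N(w)$ is linear in $T$. A linear bound passes to the geodesic from $0$ to $w$, and the Arzel\`a--Ascoli theorem then produces a ray in $\Rb$.

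We take the properness criterion (Theorem \ref{thm:proper} below) and the convexity of $\K$ as known, as \cite{DL20} does. All quoted results are stated in Section \ref{sec:prelim}. We use no result of \cite{DL20}, nor the $L^1$ geodesic stability theorem of Chen--Cheng.

\paragraph{Connections with the literature.} Berman \cite{Be19} proposed the equation $\omega_w^n=e^{\beta(w-u)}\omega^n$ as a regularization of $u$. The work closest to Theorem \ref{thm:reg} is that of Darvas--Zhang \cite{DZ25,DZ26}. They show that this deformation does not increase entropy, use it to regularize the K-energy, and construct a radial version with values in bounded rays. Our truncation estimate is a form of the Moser--Trudinger inequality of \cite{BB11,DGL21}. We prove it by comparison with an auxiliary Monge--Amp\`ere equation, a method due to Chen--Cheng \cite{CC21} and Guo--Phong--Tong \cite{GPT23}. What we add is that truncation followed by one Aubin--Yau step gives the three estimates of Theorem \ref{thm:reg} simultaneously, and that these suffice for Theorem \ref{thm:main}.

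The remaining ideas are not new, and we prove them in the form we need. Lemma \ref{lem:energy} is a variant of estimates going back to \cite{BBGZ13}. Lemma \ref{lem:segment} is He's computation \cite{He15}, used as in \cite[Theorem 5.5]{DL20}. Lemma \ref{lem:group} is \cite[Lemma 6.4]{DL20}, with a shorter proof of its second order part. Calibrated rays are obtained from almost minimizing segments as in \cite[Theorem 4.7]{Da19} and \cite[Theorem 6.3]{DL20}.

Recently Trusiani \cite{Tr26a,Tr26b} characterized the existence of csck metrics by uniform K-stability, for polarized manifolds and for K\"ahler classes with trivial automorphisms. These theorems test fewer rays than Theorem \ref{thm:main}. They rest on non-Archimedean pluripotential theory and refined Fujita approximation, and they do not treat general K\"ahler classes with automorphisms. Like \cite{DL20}, we do not address the version of Theorem \ref{thm:main} with bounded real Hessian.

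\paragraph{Organization of the paper.} Section \ref{sec:prelim} collects the background and two estimates for smooth potentials. Theorem \ref{thm:reg} is proved in Section \ref{sec:reg}. Rays are constructed in Section \ref{sec:rays}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:stab}.

\section{Preliminaries}\label{sec:prelim}

Constants denoted by $C$ depend only on $(X,\omega)$ and may change from line to line. Further dependence is shown by a subscript. We write $\omega_u=\omega+\ddbar u$, $V=\int_X\omega^n$, $\mu_u=V^{-1}\omega_u^n$ and $\mu=\mu_0$. For a K\"ahler form $\Omega$ we put $\Delta_\Omega=\tr_\Omega\ddbar$. Finally, $f_\pm=\max(\pm f,0)$.

\subsection{The $L^1$ geometry of K\"ahler potentials and the K-energy}

We refer to \cite{Da15,Da19} for the facts on $d_1$ and geodesics. The metric $d_1$ is the path length metric of the norms $\int_X|f|\,d\mu_u$ on $T_u\Ho$, and its completion is the finite energy space $\mathcal E^1_\omega$. The functional $I$ is defined by $I(0)=0$ and $dI_u(f)=\int_Xf\,d\mu_u$. One has $|I(u)-I(v)|\leq d_1(u,v)\leq\sup_X|u-v|$. By \cite[Theorem 3]{Da15} and Green's formula,
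\begin{equation}\label{eq:d1}
\int_X|u|\,(d\mu+d\mu_u)\leq Cd_1(0,u),\qquad \sup_Xu\leq Cd_1(0,u)+C,\qquad u\in\Ho.
\end{equation}
By \cite[Proposition 2.1]{Ti87} there is $\alpha=\alpha(X,\omega)>0$ such that
\begin{equation}\label{eq:alpha}
\int_Xe^{-\alpha v}d\mu\leq C\qquad\text{for all }v\in\Ho\text{ with }\sup_Xv=0.
\end{equation}
We use two classical existence theorems \cite{Au78,Ya78}. Every smooth positive volume form of mass one equals $\mu_v$ for some $v\in\Ho$. For $\beta>0$ and $f\in C^\infty(X)$, the equation $\mu_w=e^{\beta(w-f)}\mu$ has a solution $w\in\Ho$.

\paragraph{Geodesics.} Put $t=\mathrm{Re}\,z$, and write $\omega$ also for its pullback to $Y=X\times\{0\leq t\leq T\}$. The geodesic $[0,T]\ni t\mapsto u_t$ joining two bounded potentials is the upper envelope of the $\omega$-psh functions on $Y$, independent of $\mathrm{Im}\,z$, that lie below the given boundary values. It is convex in $t$, and it restricts to a geodesic on each subinterval. A change of the endpoints by at most $c$ in the sup norm changes it by at most $c$. It is a constant speed $d_1$-geodesic, along which $I$ is affine.

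If the endpoints are in $\Ho$, then by Chen's theorem \cite{Ch00} (see also \cite{Bl13}) the geodesic is the uniform limit, as $\varepsilon\to0$, of smooth functions $U=U^\varepsilon$ on $Y$. These are independent of $\mathrm{Im}\,z$, have the same boundary values, and solve
\begin{equation}\label{eq:epsgeod}
\Omega:=\omega+\ddbar U>0,\qquad \Omega^{n+1}=\varepsilon\,(\omega+i\,dz\wedge d\bar z)^{n+1}.
\end{equation}

\paragraph{The K-energy.} On $\Ho$ we have $\K(0)=0$ and $d\K_u(f)=\int_Xf(\bar S-S_{\omega_u})d\mu_u$, where $\bar S$ is the mean scalar curvature. In particular $\K(u+c)=\K(u)$ for constants $c$. The Chen--Tian formula reads $\K=\Ent+\J$, where $\J(0)=0$ and
\begin{equation}\label{eq:CT}
\Ent(u)=\int_X\log\frac{\mu_u}{\mu}\,d\mu_u\geq0,\qquad d\J_u(f)=\frac1V\int_Xf\,\big(\bar S\omega_u^n-n\Ric\omega\wedge\omega_u^{n-1}\big).
\end{equation}
Jensen's inequality for the measure $\mu_u$ gives
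\begin{equation}\label{eq:jensen}
\int_Xf\,d\mu_u\leq\Ent(u)+\log\int_Xe^fd\mu,\qquad f\in C^0(X).
\end{equation}
By \cite{BB17} and \cite[Theorems 1.2 and 1.3]{BDL17}, $\K$ extends to a $d_1$-lsc functional on $\mathcal E^1_\omega$ that is convex along geodesics. Moreover, each $u\in\mathcal E^1_\omega$ is the $d_1$-limit of some $u_k\in\Ho$ with $\K(u_k)\to\K(u)$.

\paragraph{Automorphisms.} For $g\in G$ and $u\in\Hz$, let $g.u\in\Hz$ be the potential of $g^*\omega_u$. Then $g.u=g.0+u\circ g$, and $G$ acts by $d_1$-isometries \cite[Lemmas 5.8 and 5.9]{DR17}. Hence $D$ is $G$-invariant and $1$-Lipschitz. We also have
\begin{equation}\label{eq:cocycle}
N(g.u)\leq N(g.0)+N(u),\qquad \K(g.u)=\K(g.0)+\K(u).
\end{equation}
The first relation follows from $g^*\omega_u\leq e^{N(u)}g^*\omega$. The second holds because $\K(g.0+u\circ g)-\K(u)$ has zero differential on $\Ho$.

\begin{theorem}[{\cite{CC21}, \cite[Theorem 1.5]{BDL20}, \cite[Theorem 10.1]{DR17}}]\label{thm:proper}
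The class $[\omega]$ contains a csck metric if and only if $\K$ is $G$-invariant and there are $\delta,\gamma>0$ with $\K\geq\delta D-\gamma$ on $\Hz$.
\end{theorem}

\subsection{Two estimates for smooth potentials}

For $u,w\in\Ho$ set
$$\rho(u,w):=\int_X(w-u)_+d\mu_u+\int_X(w-u)_-d\mu_w.$$

\begin{lemma}\label{lem:energy}
With $\rho=\rho(u,w)$, we have $\int_X(w-u)(d\mu_u-d\mu_w)\geq0$ and
$$d_1(u,w)\leq\rho,\qquad|\J(w)-\J(u)|\leq C\rho+C\sqrt{\rho\,d_1(0,u)}.$$
In particular, $|\J(w)|\leq Cd_1(0,w)$.
\end{lemma}

\begin{proof}
Let $f=w-u$ and $\varphi_t=u+tf$ for $t\in[0,1]$. Put $\langle a,b\rangle_t=V^{-1}\int_Xi\partial a\wedge\bar\partial b\wedge\omega_{\varphi_t}^{n-1}$. For a fixed Lipschitz function $a$, integration by parts gives
$$\frac{d}{dt}\int_Xa\,d\mu_{\varphi_t}=-n\langle a,f\rangle_t.$$
Taking $a=f$, we get
\begin{equation}\label{eq:dirichlet}
0\leq n\int_0^1\langle f,f\rangle_t\,dt=\int_Xf\,(d\mu_u-d\mu_w)\leq\rho.
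\end{equation}
Taking $a=f_\pm$, we see that $\int_Xf_+d\mu_{\varphi_t}$ is non-increasing and $\int_Xf_-d\mu_{\varphi_t}$ is non-decreasing. Thus $\int_X|f|\,d\mu_{\varphi_t}\leq\rho$ for all $t$. So the path $t\mapsto\varphi_t$ has length at most $\rho$, and $d_1(u,\varphi_t)\leq\rho$.

Expanding $\omega^n-\omega_{\varphi_t}^n$, integrating by parts and using \eqref{eq:d1}, we find
$$\langle\varphi_t,\varphi_t\rangle_t\leq\int_X\varphi_t\,(d\mu-d\mu_{\varphi_t})\leq C\big(d_1(0,u)+\rho\big).$$
Since $\omega=\omega_{\varphi_t}-\ddbar\varphi_t$, the Cauchy--Schwarz inequality now yields
$$\frac1V\int_X|f|\,\omega\wedge\omega_{\varphi_t}^{n-1}=\int_X|f|\,d\mu_{\varphi_t}+\langle|f|,\varphi_t\rangle_t\leq\rho+C\langle f,f\rangle_t^{1/2}\big(d_1(0,u)+\rho\big)^{1/2}.$$
As $\pm\Ric\omega\leq C\omega$, the bound on $\J(w)-\J(u)$ follows by integrating \eqref{eq:CT} along $\varphi_t$ and using \eqref{eq:dirichlet}. For the last claim take $u=0$, and note that $\rho(0,w)\leq Cd_1(0,w)$ by \eqref{eq:d1}.
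\end{proof}

\begin{lemma}\label{lem:schwarz}
If $w\in\Ho$ and $\Ric\omega_w\geq-b(\omega_w+\omega)$ for some $b\geq0$, then
$$\omega\leq e^{C_b(1+\osc_Xw)}\omega_w.$$
\end{lemma}

\begin{proof}
Let $\tau=\tr_{\omega_w}\omega$. The Chern--Lu inequality \cite{Lu68}, \cite[Proposition 7.1]{Ru14} states that $\Delta_{\omega_w}\log\tau\geq-b-(b+C)\tau$. Put $A=b+C+1$. Since $\Delta_{\omega_w}w=n-\tau$, we have
$$\Delta_{\omega_w}(\log\tau-Aw)\geq\tau-b-An.$$
So $\tau\leq b+An$ at a maximum point of $\log\tau-Aw$. Hence $\tau\leq(b+An)e^{A\osc_Xw}$ on $X$.
\end{proof}

\section{Regularization with controlled K-energy}\label{sec:reg}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
By Lemma \ref{lem:energy} and \eqref{eq:d1}, the hypotheses give
\begin{equation}\label{eq:start}
\Ent(u)\leq CT,\qquad\int_X|u|\,d\mu_u\leq CT,\qquad\sup_Xu\leq CT.
\end{equation}
Fix $\beta\geq1$, to be chosen at the end, and let $\lambda=\beta^2$.

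\medskip\noindent\textbf{Step 1: truncation.} We construct $\tilde u\in\Ho$ such that
\begin{equation}\label{eq:trunc}
\tilde u\geq u,\qquad|\tilde u|\leq C_\beta T,\qquad\int_X(\tilde u-u)\,d\mu_u\leq\frac{CT}{\beta^2}.
\end{equation}
Let $Z=\int_X\sqrt{1+u^2}\,d\mu_u\leq CT$ and $s=\lambda^nZ$. Let $v\in\Ho$ solve
$$\mu_v=Z^{-1}\sqrt{1+u^2}\,\mu_u,\qquad\sup_Xv=0.$$
At a maximum point $x$ of $v-\lambda u$ we have $\omega_v\leq\omega+\lambda\ddbar u\leq\lambda\omega_u$, so the equation forces $|u(x)|\leq s$. Therefore $v-\lambda u\leq\lambda s$ on all of $X$. Now define
$$\tilde u:=\lambda^{-1}\log\big(e^{\lambda u}+e^{-\lambda s}\big).$$
This is a convex function of $u$ with derivative in $(0,1)$, so $\tilde u\in\Ho$. We have $-s\leq\tilde u\leq u_++1$, which gives the bound on $|\tilde u|$. Furthermore,
$$0\leq\lambda(\tilde u-u)=\log\big(1+e^{-\lambda(u+s)}\big)\leq\log(1+e^{-v})\leq\log2-v.$$
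By \eqref{eq:jensen} and \eqref{eq:alpha}, $\alpha\int_X(-v)\,d\mu_u\leq\Ent(u)+C\leq CT$. This proves \eqref{eq:trunc}.

\medskip\noindent\textbf{Step 2: the bound on $N$.} Let $w\in\Ho$ solve
$$\mu_w=e^F\mu,\qquad F:=\beta(w-\tilde u).$$
We have $F\leq0$ at a maximum point of $w$, and $F\geq0$ at a minimum point. So $\inf_X\tilde u\leq w\leq\sup_X\tilde u$, and therefore $|w|+|F|\leq C_\beta T$. Also,
$$\Ric\omega_w=\Ric\omega-\beta\omega_w+\beta\omega_{\tilde u}\geq-C\omega-\beta\omega_w.$$
By Lemma \ref{lem:schwarz}, each eigenvalue of $\omega_w$ with respect to $\omega$ is at least $e^{-C_\beta T}$. Their product is $e^F\leq e^{C_\beta T}$, so each is at most $e^{nC_\beta T}$. Thus $N(w)\leq C_\beta T$.

\medskip\noindent\textbf{Step 3: entropy and distance.} Since $\int_Xe^Fd\mu=1$, \eqref{eq:jensen} gives $\int_XF\,d\mu_u\leq\Ent(u)$. On the other hand, $\int_XF\,d\mu_w=\Ent(w)$. Hence
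\begin{align*}
\Ent(w)-\Ent(u)&\leq\int_XF\,(d\mu_w-d\mu_u)\\
&=-\beta\int_X(w-u)(d\mu_u-d\mu_w)+\beta\int_X(\tilde u-u)(d\mu_u-d\mu_w)\leq\frac{CT}{\beta}.
\end{align*}
Here the first integral on the last line is non-negative by Lemma \ref{lem:energy}, and the second is at most $CT/\beta^2$ by \eqref{eq:trunc}.

Next, $(w-u)_+\leq(\tilde u-u)+F_+/\beta$ and $(w-u)_-\leq F_-/\beta$. Since $e^{F_+}\leq1+e^F$, \eqref{eq:jensen} gives $\int_XF_+d\mu_u\leq\Ent(u)+\log2$. Also $\int_XF_-d\mu_w=\int_XF_-e^Fd\mu\leq1$. Together with \eqref{eq:start} and \eqref{eq:trunc}, this shows that $\rho(u,w)\leq CT/\beta$. By Lemma \ref{lem:energy} and the entropy bound,
$$d_1(u,w)\leq\frac{CT}{\beta},\qquad\K(w)\leq\K(u)+\frac{CT}{\sqrt\beta}.$$

Finally, $|I(w)|=|I(w)-I(u)|\leq CT/\beta$. So replacing $w$ by $w-I(w)\in\Hz$ affects only the constants. It remains to choose $\beta$ large in terms of $\varepsilon$ and $(X,\omega)$.
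\end{proof}

\section{Construction of $C^{1,\bar1}$ geodesic rays}\label{sec:rays}

In this section we turn a sequence of potentials on which $N$ grows linearly into a ray.

\begin{theorem}\label{thm:ray}
Let $v_j\in\Hz$ and $T_j\to\infty$ satisfy $N(v_j)\leq MT_j$ for a fixed $M$. Let $[0,T_j]\ni t\mapsto u^j_t$ be the geodesic from $0$ to $v_j$. Then a subsequence converges, locally uniformly on $X\times[0,\infty)$, to a ray $\{u_t\}_t\in\Rb$ with
$$\K\{u_t\}\leq\limsup_j\frac{\K(v_j)}{T_j},\qquad d_1(0,u_1)\geq\liminf_j\frac{d_1(0,v_j)}{T_j}.$$
If $d_1(0,v_j)-D(v_j)\to0$, then this ray is $G$-calibrated.
\end{theorem}

The proof needs one estimate along segments.

\begin{lemma}\label{lem:segment}
Let $v\in\Ho$ with $N(v)\leq MT$, and let $[0,T]\ni t\mapsto u_t$ be the geodesic from $0$ to $v$. Then
$$|u_t-u_{t'}|\leq M|t-t'|,\qquad0\leq n+\Delta_\omega u_t\leq ne^{CMt}.$$
\end{lemma}

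\begin{proof}
The functions $-Mt$ and $v-M(T-t)$ are candidates in the envelope defining $u_t$. So $\dot u_0\geq-M$ and $\dot u_T\leq M$, and the first estimate follows from convexity in $t$.

For the second, let $U$ and $\Omega$ be as in \eqref{eq:epsgeod}. Put $h=n+\Delta_\omega U_t$ and $\tau=\tr_\Omega\omega$. We claim that
\begin{equation}\label{eq:AY}
\Delta_\Omega\log h\geq-(B-1)\tau\qquad\text{for some }B=B(X,\omega)\geq1.
\end{equation}
At a given point, take normal coordinates $z_1,\dots,z_n$ for $\omega$, and put $z_0=z$. Let the indices $a,b$ run over $1,\dots,n$ and $p,q$ over $0,\dots,n$. Then $h=\omega^{a\bar b}\Omega_{a\bar b}$. At the point, $\tau=\sum_a\Omega^{a\bar a}$, so $h\tau\geq\Omega_{1\bar1}\Omega^{1\bar1}\geq1$. Applying $\sum_a\partial_a\partial_{\bar a}$ to the equation $\log\det\Omega_{p\bar q}=\log\det\omega_{a\bar b}+\log\varepsilon$ gives
$$\sum_a\Omega^{p\bar q}\partial_a\partial_{\bar a}\Omega_{p\bar q}=\sum_a|\partial_a\Omega|^2_\Omega-S_\omega.$$
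As $\Omega$ is closed, $\partial_a\partial_{\bar a}\Omega_{p\bar q}=\partial_p\partial_{\bar q}\Omega_{a\bar a}$. The coefficients $\omega^{a\bar b}$ do not depend on $z_0$, so their second derivatives contribute at most $Ch\tau$ in absolute value to $\Delta_\Omega h$. Using $h\tau\geq1$ to absorb $S_\omega$, we obtain
$$\Delta_\Omega h\geq\sum_a|\partial_a\Omega|^2_\Omega-Ch\tau.$$
Closedness also gives $\partial_ph=\sum_a\partial_a\Omega_{p\bar a}$, so by the Cauchy--Schwarz inequality
$$|\partial h|_\Omega\leq\sum_a|\partial_a\Omega|_\Omega\,\Omega_{a\bar a}^{1/2}\leq h^{1/2}\Big(\sum_a|\partial_a\Omega|_\Omega^2\Big)^{1/2}.$$
The last two inequalities imply \eqref{eq:AY}.

Let $\sigma=(2B)^{n+1}\varepsilon$ and $Q=\log h-BU+2\sigma t^2$. We have $\Delta_\Omega U=n+1-\tau$. So \eqref{eq:AY}, \eqref{eq:epsgeod} and the arithmetic--geometric mean inequality give
$$\Delta_\Omega Q\geq\tr_\Omega(\omega+\sigma\,i\,dz\wedge d\bar z)-(n+1)B\geq(n+1)\big((\sigma/\varepsilon)^{\frac1{n+1}}-B\big)>0.$$
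Hence $Q-(1+B)Mt$ attains its maximum at $t=0$ or $t=T$, where it is at most $\log n+2\sigma T^2$. Since $U$ is convex in $t$, we have $U\leq Mt$. It follows that
$$0<n+\Delta_\omega U_t\leq n\exp\big((1+2B)Mt+2\sigma T^2\big).$$
Letting $\varepsilon\to0$ in the sense of distributions finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ray}]
On each bounded time interval, Lemma \ref{lem:segment} bounds $u^j_t$, its Lipschitz constant in $t$, and $\Delta_\omega u^j_t$, uniformly in $j$. By elliptic estimates, the gradients on $X$ are uniformly bounded too. The Arzel\`a--Ascoli theorem gives a subsequence converging locally uniformly to some $u_t$.

Uniform limits of geodesics are geodesics. The Laplacian bound and the condition $I(u^j_t)=0$ pass to the limit. Thus $\{u_t\}_t\in\Rb$, and $d_1(u_t^j,u_t)\to0$ for every $t$.

For $t\leq T_j$ we have $\K(u^j_t)\leq t\K(v_j)/T_j$ and $d_1(0,u^j_t)=t\,d_1(0,v_j)/T_j$. Since $\K$ is $d_1$-lsc, both inequalities of the theorem follow. Finally, as $D$ is $1$-Lipschitz,
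$$D(u^j_t)\geq D(v_j)-d_1(u^j_t,v_j)=d_1(0,u^j_t)-\big(d_1(0,v_j)-D(v_j)\big).$$
If the last bracket tends to $0$, then $D(u_t)\geq d_1(0,u_t)$. The reverse inequality always holds.
\end{proof}

\section{Applications to geodesic stability}\label{sec:stab}

To obtain calibrated rays we will move the potentials of Theorem \ref{thm:reg} within their $G$-orbits. The next lemma controls the effect on $N$.

\begin{lemma}\label{lem:group}
For all $g\in G$ we have $N(g.0)\leq Cd_1(0,g.0)+C$.
\end{lemma}

\begin{proof}
Let $v=g.0$ and $v'=g^{-1}.0$. Then $0=g.v'=v+v'\circ g$, and $d_1(0,v')=d_1(0,v)$. Applying \eqref{eq:d1} to both potentials gives $\sup_X|v|=\sup_X|v'|\leq Cd_1(0,v)+C$. The metric $\omega_{v'}=(g^{-1})^*\omega$ is isometric to $\omega$, so $\Ric\omega_{v'}\geq-C\omega_{v'}$. By Lemma \ref{lem:schwarz}, $\omega\leq e^{Cd_1(0,v)+C}(g^{-1})^*\omega$. Pulling back by $g$ gives $\omega_v\leq e^{Cd_1(0,v)+C}\omega$.
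\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\Rightarrow$(ii). By Theorem \ref{thm:proper}, $\K\geq\delta D-\gamma$ on $\Hz$. This extends to $\mathcal E^1_\omega\cap I^{-1}(0)$ by smooth approximation with converging K-energy. Apply it to $u_t$, divide by $t$, and let $t\to\infty$.

\medskip
(ii)$\Rightarrow$(iii). Along a $G$-calibrated ray $D(u_t)/t=d_1(0,u_1)$, so only the invariance of $\K$ needs proof. By \eqref{eq:cocycle}, we must show that $\K(g.0)=0$ for all $g\in G$. Suppose not. Since $\K(g^{-1}.0)=-\K(g.0)$, we may assume $\K(g.0)<0$. By \eqref{eq:cocycle}, the potentials $v_j=g^j.0$ satisfy $N(v_j)\leq jN(g.0)$ and $\K(v_j)=j\K(g.0)$. Theorem \ref{thm:ray} with $T_j=j$ gives a ray in $\Rb$ with $\K\{u_t\}<0$, contradicting (ii).

\medskip
(iii)$\Rightarrow$(i). Assume (iii), and suppose there is no csck metric. By Theorem \ref{thm:proper} there are $\varphi_j\in\Hz$ with
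$$\K(\varphi_j)\leq\frac{D(\varphi_j)}{j}-j.$$
Put $T_j=D(\varphi_j)+1$. Since $\K$ and $D$ are $G$-invariant, we may assume $d_1(0,\varphi_j)\leq T_j$. Lemma \ref{lem:energy} gives $\K(\varphi_j)\geq\J(\varphi_j)\geq-CT_j$, and this forces $T_j\to\infty$.

Fix $\varepsilon\in(0,1)$ with $\varepsilon<\delta(1-\varepsilon)$. Theorem \ref{thm:reg} provides $w_j\in\Hz$ with
$$d_1(\varphi_j,w_j)\leq\varepsilon T_j,\qquad\K(w_j)\leq(\varepsilon+1/j)T_j,\qquad N(w_j)\leq MT_j.$$
Choose $g_j\in G$ so that $v_j:=g_j.w_j$ satisfies $d_1(0,v_j)\leq D(v_j)+1/j$. Since $D(v_j)=D(w_j)\leq d_1(0,w_j)\leq2T_j$, we have
$$d_1(0,g_j.0)\leq d_1(0,v_j)+d_1(w_j,0)\leq4T_j+1.$$
By Lemma \ref{lem:group} and \eqref{eq:cocycle}, $N(v_j)\leq(M+C)T_j$. Moreover,
$$\K(v_j)=\K(w_j)\leq(\varepsilon+1/j)T_j,\qquad d_1(0,v_j)\geq D(w_j)\geq(1-\varepsilon)T_j-1.$$
Theorem \ref{thm:ray} now gives a $G$-calibrated ray $\{u_t\}_t\in\Rb$ with
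$$\K\{u_t\}\leq\varepsilon<\delta(1-\varepsilon)\leq\delta\,d_1(0,u_1).$$
This contradicts (iii).
\end{proof}

The approximation of finite energy rays was not needed above, but a version of it follows from the same two theorems.

\begin{corollary}\label{cor:approx}
Let $\{u_t\}_t\in\mathcal R^1$ with $\K\{u_t\}<\infty$, and let $\varepsilon>0$. Then there is $\{w_t\}_t\in\Rb$ with $\K\{w_t\}\leq\K\{u_t\}+\varepsilon$ and $d_1(u_t,w_t)\leq\varepsilon t$ for all $t\geq0$.
\end{corollary}

\begin{proof}
For each integer $j\geq1$ choose $\varphi_j\in\Hz$ with $d_1(\varphi_j,u_j)\leq1$ and $\K(\varphi_j)\leq\K(u_j)+1\leq j\K\{u_t\}+1$. Let $A=1+\max(d_1(0,u_1),\K\{u_t\})$. Apply Theorem \ref{thm:reg} to $\varphi_j$, with $T=Aj$ and with $\varepsilon/A$ in place of $\varepsilon$. This gives $v_j\in\Hz$ with
$$d_1(u_j,v_j)\leq\varepsilon j+1,\qquad\K(v_j)\leq j(\K\{u_t\}+\varepsilon)+1,\qquad N(v_j)\leq MAj.$$
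Let $\{w_t\}_t$ be the ray given by Theorem \ref{thm:ray} with $T_j=j$. It satisfies the K-energy bound. The $d_1$-distance between two geodesics is convex in $t$ \cite[Proposition 5.1]{BDL17}. So at time $t\leq j$, the segment from $0$ to $v_j$ is within $t(\varepsilon+1/j)$ of $u_t$. Letting $j\to\infty$ gives the distance bound.
\end{proof}

In particular, if $\K\{\cdot\}\geq0$ on $\Rb$ then $\K\{\cdot\}\geq0$ on $\mathcal R^1$, which is \cite[Theorem 1.6]{DL20}. The approximations of \cite[Theorem 1.5]{DL20} are in addition decreasing, and they converge in the chordal $L^p$ metrics. Corollary \ref{cor:approx} does not give these two properties, and Theorem \ref{thm:main} does not require them.

\end{document}
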